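# Class Containment for Synchronised Relations is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** A regular language $C$ over $\{1,\dots,k\}$ restricts the order in which a $k$-tape automaton moves its heads, and so defines a class $\mathrm{Rel}(C)$ of rational relations (Figueira and Libkin, 2015). Containment between such classes is decidable for two tapes (Descotte, Figueira, and Puppis, 2018) and was open for more. We prove that it is $\Sigma^0_2$-complete for every $k\ge4$, as are closure under concatenation and under Kleene star, and that it is Ackermann-hard for $k=3$. In contrast, for all $k$ one can decide whether $\mathrm{Rel}(C)$ is closed under intersection, and whether it contains every rational relation. These results rest on a combinatorial characterisation of containment that holds in all arities.

**Key Words.** Rational relation, multi-tape automaton, control language, resynchronisation

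## 1. Introduction

**Synchronised relations** are the word relations accepted by multi-tape finite automata whose head movements must follow a regular *control language* $C$. Figueira and Libkin [7] introduced them as a common framework for the classical families of relations. On two tapes, $1^*2^*$ gives the recognisable relations, $(12)^*(1^*+2^*)$ the synchronous (or automatic) ones, and $(1+2)^*$ all rational ones. Such families serve as building blocks in verification and in graph query languages.

The basic question in this framework is *class containment*: given $C$ and $D$, can every automaton that obeys $C$ be replaced by an equivalent one that obeys $D$? Descotte, Figueira, and Puppis [5] proved it decidable for two tapes. Descotte, Figueira, and Figueira [4] went on to characterise the classes closed under operations such as intersection, concatenation, and star, and obtained decision procedures, again for two tapes. To our knowledge, decidability of these problems has remained open for three or more.

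Related questions about two *individual* transducers are undecidable, as shown by Bose et al. [2] and by Kuperberg and Martens [10]. Such reductions can spell out a computation in the input letters. A control language has no input letters. Moreover, reordering head movements locally leaves its class unchanged, so nothing can be encoded in the fine structure of control words.

**Contributions.** We show that class containment is undecidable, and determine its degree: for every $k\ge4$ it is $\Sigma^0_2$-complete. So are class equivalence, closure under concatenation, and closure under star (Theorem 3.3). For $k=3$, containment is not primitive recursive (Theorem 3.6); we do not settle whether it is decidable in that one arity. Two problems stay decidable in every arity: closure under intersection (Theorem 4.1), and equality with the class of all rational relations (Theorem 4.2).

**Overview.** Our main tool is a *bounded width property*. Containment holds exactly when every word of $C$ can be read in the order of some word of $D$, in such a way that the part read so far always consists of boundedly many intervals. Its role is similar to that of limited traversal in [10].

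For the lower bounds, we encode a letter as a long straight segment on tapes 1 and 2, whose slope survives any reordering of bounded width. Tape 3 prevents extra letters from being inserted. Tape 4 detects faulty computations, using Ibarra's technique for unary outputs [8] and counter checks like those of Almagor, Boker, and Kupferman [1].

Section 2 gives the definitions. Sections 3 and 4 derive the negative and the positive results from the bounded width property, which is proved in Section 5.

## 2. Synchronised Relations

This section defines the classes under study and the measure by which we compare control words. We write $[k]$ for $\{1,\dots,k\}$, $\pi(u)\in\mathbb N^k$ for the Parikh image of $u\in[k]^*$, and $\|\cdot\|$ for the $\ell_1$ norm. Regular languages are given by finite automata without $\varepsilon$-transitions. Cycles need not be simple.

### 2.1. Control Languages

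Let $A$ be a finite alphabet and $w$ a word over $[k]\times A$. Its *control word* $\mathrm{ctrl}(w)$ is its projection to $[k]$. It denotes the tuple $[\![w]\!]\in(A^*)^k$ whose $i$th component lists the letters of $A$ paired with $i$.

For regular $C\subseteq[k]^*$, a language $L$ is *$C$-controlled* if $\mathrm{ctrl}(L)\subseteq C$. The class $\mathrm{Rel}(C)$ consists of the relations $[\![L]\!]$ with $L$ regular and $C$-controlled, over all finite alphabets $A$. It is closed under finite unions and letter-to-letter renamings. Relations are concatenated componentwise.

### 2.2. Cuts

A vector $p\in\mathbb Z^k$ colours a word $u\in[k]^*$ as follows: the $j$th occurrence of $i$ is *black* if $j\le p(i)$, and *white* otherwise. Thus the black positions are those already read when the heads stand at $p$.

A *gap* is a pair of neighbouring positions, and a *cut* is a gap whose two colours differ. Let $\mathrm{cut}(u,p)$ be the number of cuts. Three facts are immediate.

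- **(F1)** We have $|\mathrm{cut}(u,p)-\mathrm{cut}(u,p')|\le2\|p-p'\|$, and $\mathrm{cut}(u,\pi(u'))\le1$ for every prefix $u'$ of $u$.
- **(F2)** Passing to a factor, or erasing all occurrences of a letter, does not increase the number of cuts.
- **(F3)** In a word over $I\subseteq[k]$, consider a factor that contains every letter of $I$. If it is black, so is everything before it. If it is white, so is everything after it.

We write $u\sqsubseteq_B v$ if $\pi(u)=\pi(v)$ and $\mathrm{cut}(u,\pi(v'))\le B$ for every prefix $v'$ of $v$. We write $C\sqsubseteq D$ if there is a *width* $B$ such that every $u\in C$ has some $v\in D$ with $u\sqsubseteq_B v$.

*Example 2.1.* Let $C=1^*2^*$ and $D=(12)^*(1^*+2^*)$. No colouring of $1^n2^m$ has more than three cuts, so $C\sqsubseteq D$. On the other hand, the only word of $C$ with image $(n,n)$ has a prefix with image $(n,0)$, which makes $2n-1$ cuts in $(12)^n$. Hence $D\not\sqsubseteq C$.

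### 2.3. Shadows

A word $v$ *$B$-shadows* $u$ if $\|\pi(u)-\pi(v)\|\le B$ and the image of each prefix of $v$ is within distance $B$ of the image of a prefix of $u$. Inserting or deleting one letter, in either word, raises $B$ by at most one. If also $\pi(u)=\pi(v)$, then $u\sqsubseteq_{2B+1}v$ by (F1). There is a converse for words that move all their heads frequently.

**Lemma 2.2.** *Suppose every factor of length $\lambda$ of $z\in I^*$ contains all letters of $I$. Under any $p$, the Parikh image of the black positions of $z$ is within $\lambda(\mathrm{cut}(z,p)+1)$ of that of a prefix of $z$.*

*Proof.* Unless the black positions form a prefix, the first white position precedes the last black one. By (F3), the interval from the former to the latter has no monochromatic factor of length $\lambda$. Its length is therefore at most $\lambda(\mathrm{cut}(z,p)+1)$. ∎

## 3. Complexity Lower Bounds

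We first state the characterisation on which all our results rely, and then use it for two reductions.

### 3.1. Bounded Width Property

**Theorem 3.1.** *For regular $C_1,\dots,C_r,D\subseteq[k]^*$ with $r\ge1$, the following are equivalent:*

1. *$R_1\cap\dots\cap R_r\in\mathrm{Rel}(D)$ whenever $R_j\in\mathrm{Rel}(C_j)$ for all $j$.*
2. *There is $B$ such that, for all $u_1\in C_1,\dots,u_r\in C_r$ with the same Parikh image, some $v\in D$ satisfies $u_j\sqsubseteq_B v$ for all $j$.*

*In particular, $\mathrm{Rel}(C)\subseteq\mathrm{Rel}(D)$ if and only if $C\sqsubseteq D$.*

The proof is in Section 5. Only finitely many $v$ share a Parikh image with a given $u$, so containment is in $\Sigma^0_2$.

### 3.2. Letters as Slopes

Let $\Gamma$ be a finite alphabet, and give its letters distinct *slopes* $s(a)\in\{2,\dots,g\}$. For $a\in\Gamma$ and $e\geq1$, put
$$E_a=(1\,2^{s(a)})^*(12)^*,\qquad a^{[e]}=(1\,2^{s(a)})^e(12)^e .$$
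Both notations extend to words over $\Gamma$ by concatenation.

**Lemma 3.2.** *Let $x,y\in\Gamma^*$ and $u\sqsubseteq_B v$. Suppose that erasing all letters other than 1 and 2 turns $u$ into $x^{[e]}$, and $v$ into a word of $E_y$. If $e>4gB|y|$, then $x$ is a subsequence of $y$.*

*Proof.* We may assume that $x$, and hence $y$, is nonempty. The two projections are products of the same number of *tiles* $12^s$ with $1\le s\le g$. Let $\varphi(j)$ and $\psi(j)$ count the 2s in the first $j$ tiles of the projections of $u$ and $v$, respectively.

By (F2), the vector $(j,\psi(j))$ makes at most $B$ cuts in $x^{[e]}$. Under this vector, exactly $|\varphi(j)-\psi(j)|$ of the 2s differ in colour from the 1 of their tile. Every tile with such a 2 contains a cut. Hence $|\varphi(j)-\psi(j)|\le gB$ for all $j$.

The tiles of $u$ form $2|x|$ blocks of $e$ equal tiles. Those of $v$ form $2|y|$ possibly empty blocks of equal tiles. So each block of $u$ shares more than $2gB$ consecutive tile indices with some block of $v$. These two blocks use the same tile, since otherwise $\varphi-\psi$ would change by more than $2gB$.

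Neighbouring blocks of $u$ use different tiles, so this assignment of blocks is strictly increasing. Restricted to the blocks of slope at least 2, it embeds $x$ in $y$. ∎

### 3.3. Four Tapes

**Theorem 3.3.** *For every fixed $k\ge4$, the following problems on regular $C,D\subseteq[k]^*$ are $\Sigma^0_2$-complete:*

1. *Is $\mathrm{Rel}(C)\subseteq\mathrm{Rel}(D)$? This remains hard for one fixed $C$.*
2. *Is $\mathrm{Rel}(C)=\mathrm{Rel}(D)$?*
3. *Is $\mathrm{Rel}(D)$ closed under concatenation?*
4. *Is $\mathrm{Rel}(D)$ closed under Kleene star?*

The last two problems are instances of the first. Characterisations of this kind go back to [4]; we include a proof.

**Lemma 3.4.** *$\mathrm{Rel}(D)$ is closed under concatenation iff $\mathrm{Rel}(DD)\subseteq\mathrm{Rel}(D)$, and under star iff $\mathrm{Rel}(D^*)\subseteq\mathrm{Rel}(D)$.*

*Proof.* The containments clearly imply the closures. Conversely, fix an automaton for a language $L$, and let $L_{qq'}$ be the set of words with control in $D$ that lead from $q$ to $q'$. If $L$ is $DD$-controlled, it is a finite union of products of two such languages. If $L$ is $D^*$-controlled, Kleene's theorem builds it from them by union, concatenation, and star.

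It remains to show that closure under star implies closure under concatenation. Take regular $D$-controlled $L_1,L_2$. By closure under union we may assume that neither contains the empty word. Tag all data letters of $L_j$ with $j$, flag the first letter of each word, and call the resulting relations $R_1,R_2$.

In $(R_1\cup R_2)^*$, keep the tuples that have exactly one flagged letter of each tag, and in which no component has tag 2 before tag 1. A finite automaton can check this in any reading order. What remains is $R_1R_2$, because a surviving product $r_2r_1$ equals $r_1r_2$. Finally, remove the tags and flags. ∎

This gives all the upper bounds in Theorem 3.3. One reduction will give all the lower bounds.

**Counter programs.** Let $\Sigma$ consist of instructions $\mathsf{inc}_c,\mathsf{dec}_c,\mathsf{zero}_c$ for finitely many counters $c$. Let $\delta_c(y)$ be the number of increments of $c$ in $y\in\Sigma^*$ minus the number of decrements. A *program* is a regular language $K\subseteq\Sigma^*$. A word is *valid* if it lies in $K$, no prefix has any $\delta_c<0$, and every prefix ending in $\mathsf{zero}_c$ has $\delta_c=0$.

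It is $\Sigma^0_2$-hard to decide whether a program has finitely many valid words, even for a fixed $\Sigma$. Indeed, a program can load the index of a partial computable function, guess an input, and run a deterministic universal register machine. Its valid words then correspond to the domain of the function, and finiteness of the domain is $\Sigma^0_2$-complete [15].

**Counting tokens.** A *skeleton* is a word made of letters of $\Gamma$ and *tokens* $\bullet$. Here $\Gamma=\Sigma\cup\{\iota,\vdash,\dashv\}$. Let $Y$ be the regular set of skeletons obtained from words $y\in\Sigma^*$ in one of three ways:

- Put at most one token after each letter, and none after some letter.
- If $y\notin K$, put one token after each letter.
- Choose a counter $c$, a prefix $y'$ of $y$, and a sign $\tau=\pm1$, where $-1$ is allowed only if $y'$ ends in $\mathsf{zero}_c$. Put $1+\tau\delta_c(a)$ tokens after each letter $a$ of $y'$, one after each later letter, and at least one more at the end.

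The first way yields all token counts below $|y|$. The third yields all counts above $|y|+\tau\delta_c(y')$, and $y'$ may be empty. Hence:

> $(\ast)$ $Y$ contains a skeleton with letter sequence $y$ and $m$ tokens iff $m\ne|y|$ or $y$ is not valid.

**The control languages.** Define the following sets of skeletons:
$$\begin{aligned}
S_1&={\vdash}(\iota\bullet)^*\Sigma^*, \qquad S_2={\dashv}\,\bullet^*, \qquad S_{\rm err}={\vdash}(\iota\bullet)^*\,Y\,{\dashv},\\
S_{\rm lag}&={\vdash}\,\iota^*\Sigma^*{\dashv}\,\bullet^*\ \cup\ {\vdash}(\iota\bullet)^*\iota^*(\Sigma\bullet\bullet)^*{\dashv}.
\end{aligned}$$
Let $S_{\rm junk}$ consist of all skeletons whose letter sequence has $\vdash$ at a position other than the first, or $\dashv$ at a position other than the last. Let $S$ be the union of these five sets and $\{\varepsilon\}$. With the regular substitution $\eta$ given by $a\mapsto E_a3$ for $a\in\Gamma$ and $\bullet\mapsto4$, put
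$$C=\eta(S_1S_2),\qquad D=\eta(S).$$
Note that $C$ does not depend on $K$. For $k>4$, the remaining tapes stay empty.

A product of two nonempty members of $S\cup S_1S_2$ lies in $S_{\rm junk}$, unless the first is in $S_1$ and the second in $S_2$. Therefore $D^*=DD=C\cup D$. By Lemma 3.4 and closure under union, the containment $\mathrm{Rel}(C)\subseteq\mathrm{Rel}(D)$ is equivalent to $\mathrm{Rel}(C\cup D)=\mathrm{Rel}(D)$, and to each of the two closure properties of $\mathrm{Rel}(D)$. Theorem 3.3 thus follows from Theorem 3.1 and the next claim.

**Claim 3.5.** *$C\sqsubseteq D$ if and only if $K$ has finitely many valid words.*

*Proof.* Suppose all valid words have length at most $\ell$. Take
$$u=u_04^m\in\eta\bigl({\vdash}(\iota\bullet)^n\,y\,{\dashv}\,\bullet^m\bigr).$$

If $m\neq|y|$ or $y$ is not valid, then by $(\ast)$ we obtain a word $v\in\eta(S_{\rm err})$ by inserting $m$ 4s into $u_0$, all after the 4s already there. A prefix of $v$ blackens a prefix of $u_0$ and a prefix of $4^m$. Hence $u\sqsubseteq_3v$.

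Otherwise $m=|y|\le\ell$. If $n\le m$, move the first $n$ tokens to the end. If $n>m$, remove the last $2m$ tokens and put two after each letter of $y$. In both cases the new skeleton is in $S_{\rm lag}$. The corresponding $v\in D$ has the same Parikh image as $u$, and arises from it by at most $4\ell$ insertions and deletions. Hence $u\sqsubseteq_{8\ell+1}v$.

Conversely, suppose there are infinitely many valid words, and let $B$ be given. Choose a valid $y$ of length $n>B$. Put $x={\vdash}\iota^ny{\dashv}$ and take $e>4gB|x|$. Let $u\in C$ arise from ${\vdash}(\iota\bullet)^ny\,{\dashv}\,\bullet^n$ by using $a^{[e]}$ for every letter $a$. Assume that $u\sqsubseteq_Bv$, where $v\in\eta(t)$ and $t\in S$.

Counting 3s shows that $t$ has exactly $|x|$ letters. By Lemma 3.2, its letter sequence is $x$, so $t\in S_{\rm err}\cup S_{\rm lag}$. Counting 4s shows that $t$ has $2n$ tokens. By $(\ast)$, this excludes $S_{\rm err}$. In either part of $S_{\rm lag}$, it leaves no token before the last $\iota$.

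The prefix of $v$ that ends with its $(n+1)$th 3 therefore contains no 4. Under this prefix, each of the first $n$ 4s of $u$ is white and directly follows a black 3. This makes more than $B$ cuts, a contradiction. ∎

### 3.4. Three Tapes

With three tapes, one tape must both limit insertions and count tokens. Inserted letters could then fake a failed zero test. They are harmless, however, for programs without zero tests.

**Theorem 3.6.** *For $k=3$, class containment and class equivalence are Ackermann-hard under primitive recursive reductions.*

*Proof.* Consider programs without zero tests. Call a valid word *complete* if it has $\delta_c=0$ for all $c$. Call $K$ *terminating* if there is a bound $\ell$ on the length of those prefixes of its words along which no counter becomes negative. The existence of a complete word is Ackermann-hard for terminating programs (Appendix A).

Take $\Gamma=\Sigma$, and let $\theta$ be the substitution $a\mapsto E_a$, $\bullet\mapsto3$. Let $C$ be the image under $\theta$ of the words of $K$ with two tokens put after each letter.

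Let $D$ be the image of the skeletons obtained from arbitrary $y\in\Sigma^*$ as follows. Choose a counter $c$, a prefix $y'$, and a sign $\tau$, where $-1$ is allowed only if $y'=y$. Put $2+\tau\delta_c(a)$ tokens after each letter $a$ of $y'$, two after each later letter, and at least one more at the end. We show that $C\sqsubseteq D$ iff $K$ has no complete word.

Suppose there is none, and let $u\in C$ come from $y\in K$. Either some prefix of $y$ of length at most $\ell+1$ makes a counter negative, or $|y|\le\ell$ and some counter ends positive. So there is an allowed choice with $|y'|\le\ell+1$ and $\tau\delta_c(y')<0$. Putting $-\tau\delta_c(y')$ tokens at the end gives $2|y|$ tokens in all. The resulting $v\in D$ arises from $u$ by at most $2\ell+2$ insertions and deletions, so $u\sqsubseteq_{4\ell+5}v$.

Now suppose $y$ is complete, and let $B$ be given. Let $u\in C$ encode $y$ with exponent $e>8gB|y|$, and assume $u\sqsubseteq_Bv$ with $v\in D$. The skeleton of $v$ has $2|y|$ tokens, hence at most $2|y|$ letters. By Lemma 3.2 it contains $y$ as a subsequence.

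The letters of $y$ that fall in the skeleton's chosen prefix form a prefix $y''$ of $y$, and $y''=y$ if $\tau=-1$. Since $y$ is complete, $\tau\delta_c(y'')\ge0$. The skeleton thus has at least $2|y|+\tau\delta_c(y'')+1>2|y|$ tokens, a contradiction.

For equivalence, compare $C\cup D$ with $D$. ∎

## 4. Decidable Problems

The bounded width property also yields two algorithms that work for any number of tapes.

### 4.1. Closure Under Intersection

**Theorem 4.1.** *Given $k$ and a regular $C\subseteq[k]^*$, it is decidable whether $\mathrm{Rel}(C)$ is closed under intersection.*

*Proof.* We decide condition 2 of Theorem 3.1 for $C_1=C_2=D=C$. Fix a trim automaton for $C$. There are two cases, which can be told apart by inspecting its simple cycles.

*Some strongly connected component has two cycles with linearly independent images.* We show that the condition fails. A cycle through all states of the component is independent of one of the two, so some state carries independent cycles, with labels $\alpha$ and $\beta$. After replacing them by $\alpha\alpha\beta$ and $\alpha\beta\beta$, they use the same letters. For suitable $x,y$, both $x\alpha^n\beta^ny$ and $x\beta^n\alpha^ny$ lie in $C$ for all $n$.

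Suppose both words are $\sqsubseteq_B v$. Under any vector, the black positions of $\alpha^n\beta^n$ and of $\beta^n\alpha^n$ have the same Parikh image. For some prefix of $v$, this image has norm $n$. By Lemma 2.2, it is within $O(B+1)$ of both $n\pi(\alpha)/|\alpha|$ and $n\pi(\beta)/|\beta|$. This is impossible for large $n$.

*In each component, all cycle images are multiples of one vector $r\in\mathbb N^k$.* We take $r=0$ for a component without edges. Implied constants below depend only on the automaton. Removing cycles shows that the image of any path in the component is within $O(1)$ of the ray through $r$. Every sufficiently long such path contains a cycle, and hence all the letters of the component.

Split an accepting run at the edges between components. This leaves pieces with labels $z_0,\dots,z_s$, lying in components with vectors $r_0,\dots,r_s$. The *profile* $P$ of the run lists these components, the connecting edges, and the vectors $n_j=\pi(z_j)$. By Parikh's theorem [14], the set of profiles is effectively definable in Presburger arithmetic.

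Let $a_j$ be the image of everything before $z_j$. Under $p$, the black positions of $z_j$ have image $b_j=\min(\max(p-a_j,0),n_j)$, taken componentwise. Define
$$\mathrm{dev}(P,p)=\max_j\min_{t\in\mathbb N}\|b_j-tr_j\|,\qquad \mathrm{pts}(P)=\bigcup_j\{a_j+tr_j: t\in\mathbb N,\ tr_j\le n_j\}.$$
If the run has label $u$, then:

- $\mathrm{dev}(P,p)=O(\mathrm{cut}(u,p)+1)$, by Lemma 2.2.
- $\mathrm{cut}(u,p)=O(\mathrm{dev}(P,p)+1)$. Indeed, $b_j$ and the image of the prefix of $z_j$ of length $\|b_j\|$ have equal norms and lie within $O(\mathrm{dev}(P,p)+1)$ of the same ray. So they lie within $O(\mathrm{dev}(P,p)+1)$ of each other, and (F1) applies.
- Each point of $\mathrm{pts}(P)$ is within $O(1)$ of the image of a prefix of $u$, and conversely. For the first direction, take the prefix of $z_j$ of length $\|tr_j\|$. For the second, take the largest multiple of $r_j$ below the image of the given prefix of $z_j$.

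By these estimates and (F1), the condition is equivalent to the following statement. There is $B$ such that, for all profiles $P_1,P_2$ with the same total image, some profile $P$ with that total image satisfies $\mathrm{dev}(P_1,p)\le B$ and $\mathrm{dev}(P_2,p)\le B$ for all $p\in\mathrm{pts}(P)$. This is a Presburger sentence, so its truth is decidable. ∎

### 4.2. Capturing All Rational Relations

Containment is undecidable for one fixed $C$, but it is decidable for the largest possible $C$.

**Theorem 4.2.** *Given $k$ and a regular $D\subseteq[k]^*$, it is decidable whether $\mathrm{Rel}(D)$ contains all $k$-ary rational relations.*

We must decide $[k]^*\sqsubseteq D$. We keep a difference of vectors bounded by descending through nested subspaces and cancelling the errors of each level one dimension higher. This is a simple form of the technique that Jurdziński, Lazić, and Schmitz [9] use for bounding games. The nested subgraphs below are akin to the scaffolds of Marcus and Tuncel [13].

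**Cores.** Fix an automaton for $D$ with state set $Q$, and let $M=|Q|!$. For $I\subseteq[k]$, an *$I$-core* is a strongly connected subgraph whose set of labels is exactly $I$, and which contains an $(I\setminus\{i\})$-core for every $i\in I$. An $\emptyset$-core is a single state.

An $I$-core $G$ contains an $\{i\}$-core, and so a cycle labelled $i^M$, for each $i\in I$. The group $H(G)\subseteq\mathbb Z^I$ generated by its cycle images therefore contains $M\mathbb Z^I$.

We can compute $N_0$ such that every vector of $H(G)$ with all entries at least $N_0$ is the image of a *spanning* cycle, meaning one that visits all states of $G$. Indeed, the residues modulo $M$ of spanning cycles are closed under addition, so they form a group. Any cycle can be inserted into a spanning one, so this group contains every residue of $H(G)$. Now choose one spanning cycle per residue and insert cycles $i^M$ as needed.

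**Lemma 4.3.** *For an $I$-core $G$ and a state $q$ of $G$, one can compute $B$ such that every $u\in I^*$ is $B$-shadowed by the label of a cycle of $G$ at $q$.*

*Proof.* We use induction on $|I|$, the empty case being trivial. For each $i\in I$, choose an $(I\setminus\{i\})$-core $G_i\subseteq G$ and a state $q_i$ in it. Let $B'$ work for all of them, and put $N=N_0+M+B'$.

After appending at most $kN$ letters to $u$, we can factor it greedily as $u_1\cdots u_s$, where the rarest letter of $I$ occurs exactly $N$ times in each factor. Let $p_j$ be $\pi(u_1\cdots u_j)$ with its entries rounded down to multiples of $M$.

Let $i$ be a rarest letter of $u_j$. Deleting $N$ occurrences of each letter of $I$ from $u_j$ leaves a word without $i$. That word is $B'$-shadowed by a cycle $v'_j$ of $G_i$ at $q_i$. The vector $p_j-p_{j-1}-\pi(v'_j)$ lies in $H(G)$ and has entries between $N_0$ and $2N$, so it is the image of a spanning cycle at $q$. Insert $v'_j$ into this cycle to obtain $v_j$.

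Then $v_j$ shadows $u_j$ with a computable constant independent of $u$. The errors do not accumulate, because $\pi(v_1\cdots v_j)=p_j$. So $v_1\cdots v_s$ is the required cycle. ∎

**Sweeps.** A path *$B$-sweeps* $z\in I^*$ if its labels lie in $I$ and the following holds for some $p_0\in\mathbb Z^k$. As $v'$ runs through the prefixes of the path's label, the colourings of $z$ by $p_0+\pi(v')$ go from all white to all black, with never more than $B$ cuts.

**Lemma 4.4.** *For each $B$ and each nonempty $I$, there is $z_I\in I^*$ such that the edges of any path that $B$-sweeps $z_I$ contain an $I$-core.*

*Proof.* Let $\sigma_I$ list the letters of $I$ once each, and let $\beta_I=\sigma_I^{B+1}$. Define inductively
$$y_\emptyset=\varepsilon,\quad y_J=(z_J\beta_J)^{2B+3},\quad z'_I=\sigma_I\prod_{i\in I}\bigl(\beta_I\,y_{I\setminus\{i\}}\,\beta_I\,\sigma_I\bigr),\quad z_I=(z'_I\beta_I)^{|Q|}.$$

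In a sweep, the *period* of a nonempty factor is the shortest subpath that turns it from all white to all black. At any time, some copy of $\sigma_I$ in each $\beta_I$ is monochromatic. By (F3), there is never both a white position before $\beta_I$ and a black one after it. Factors separated by $\beta_I$ therefore have edge-disjoint periods. The same holds for $\beta_J$ inside a factor over $J$.

Consider the graph formed by the edges of the path. The path changes strongly connected component fewer than $|Q|$ times. So the period of some copy of $z'_I$ lies in one component $G$, whose set of labels is then $I$.

Let $i\in I$ with $J=I\setminus\{i\}$ nonempty, and consider the factor $\sigma_I\beta_Iy_J\beta_I\sigma_I$ of that copy. While $y_J$ has both colours, the left $\sigma_I$ is black and the right one is white. Only $2B+2$ occurrences of $i$ lie between them, so the period of $y_J$ has at most $2B+2$ edges labelled $i$.

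Hence the period of one of the $2B+3$ copies of $z_J$ has no such edge. It $B$-sweeps $z_J$, and by induction $G$ contains a $J$-core. Thus $G$ is an $I$-core. ∎

*Proof of Theorem 4.2.* Let $D_{i,n}$ be the regular language obtained by erasing $i$ from those words of $D$ that contain it exactly $n$ times. If $[k]^*\sqsubseteq D$, with width $B$ say, then two conditions hold.

- **(a)** Every residue in $(\mathbb Z/M)^k$ is the image of an accepting run that visits a $[k]$-core. To see this, extend $z_{[k]}$ to a word $u$ with that residue. An accepting run on a word $v$ with $u\sqsubseteq_Bv$ sweeps $z_{[k]}$, so Lemma 4.4 applies.
- **(b)** $([k]\setminus\{i\})^*\sqsubseteq D_{i,n}$ for all $i$ and $n$. To see this, append $i^n$ to the given word and use (F2).

Condition (a) is decidable. Suppose it holds. For each residue, fix such a run $\rho$, a core $G$, and a state $q$ that they share. Let $N_0$ and the constant $B$ of Lemma 4.3 work for all these choices, and take $N\ge N_0+B+|\rho|$ for all the runs.

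Let $u$ contain every letter at least $N$ times, and take $\rho,G,q$ for its residue. Delete $N$ occurrences of each letter from $u$, and $B$-shadow the rest by a cycle $v'$ of $G$ at $q$. The vector $\pi(u)-\pi(\rho)-\pi(v')$ lies in $H(G)$ and has entries between $N_0$ and $N+B$, so it is the image of a cycle at $q$. Inserting both cycles into $\rho$ gives a word of $D$ that has image $\pi(u)$ and shadows $u$ with a constant independent of $u$.

Every other word $u$ contains some letter $i$ exactly $n<N$ times. It is covered by (b) for this $i$ and $n$, since restoring $n$ positions adds at most $2n$ cuts.

Thus $[k]^*\sqsubseteq D$ iff (a) holds and (b) holds for all $n<N$. This is decidable by recursion on $k$, where for $k=0$ we test whether $\varepsilon\in D$. ∎

## 5. Reorderings of Bounded Width

We now prove Theorem 3.1, one direction at a time.

### 5.1. From Bounded Width to Automata

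**Lemma 5.1.** *Given a regular $L\subseteq([k]\times A)^*$ and $B$, one can construct a regular $L^B$ with $[\![L^B]\!]\subseteq[\![L]\!]$ that contains every $z$ for which some $w\in L$ satisfies $[\![w]\!]=[\![z]\!]$ and $\mathrm{ctrl}(w)\sqsubseteq_B\mathrm{ctrl}(z)$.*

*Proof.* Consider a nondeterministic procedure that holds a list $f_1,\dots,f_s$ of words, initially empty. On reading $(i,a)$, it inserts this one-letter word into the list, at a place after which no letter of tape $i$ occurs. It may then concatenate neighbours, and must be left with at most $B+1$ words. At the end it accepts if $f_1\cdots f_s\in L$.

For each $f_j$ it suffices to remember which tapes occur in it, and its image in a finite monoid recognising $L$. So the accepted language $L^B$ is regular. The word $f_1\cdots f_s$ always denotes the same tuple as the input read so far, whence $[\![L^B]\!]\subseteq[\![L]\!]$. For $w$ and $z$ as in the statement, the procedure accepts $z$ by always holding the maximal black factors of $w$. ∎

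Assume condition 2 of Theorem 3.1, and let $R_j=[\![L_j]\!]$ with $L_j$ regular and $C_j$-controlled. Then the words of $L_1^B\cap\dots\cap L_r^B$ with control in $D$ denote exactly $R_1\cap\dots\cap R_r$. This proves condition 1.

### 5.2. From Automata to Bounded Width

For the converse, we build a relation that forces an automaton to remember a label at every cut.

**Threaded words.** Let $m=2(2^kk^2)^{k+1}$. A *link* is a triple in $[k]\times[m]\times[k]$, or one of two symbols $\mathsf{begin}$ and $\mathsf{end}$. A data letter consists of a left and a right link. A word with control $u_1\cdots u_n$ is *threaded* if:

- its first left link is $\mathsf{begin}$ and its last right link is $\mathsf{end}$;
- for $t<n$, the right link at $t$ and the left link at $t+1$ have the forms $(u_t,x,u_{t+1})$ and $(u_t,x',u_{t+1})$.

It is *matched* if moreover $x=x'$ at every gap; this value is the *label* of the gap. The empty word counts as matched. The matched words form a regular language; let $T$ be its relation.

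A threaded word is determined by its tuple, since $\mathsf{begin}$ identifies the first tape and each right link names the next. Consequently, a threaded word whose tuple lies in $T$ is matched.

**Lemma 5.2.** *Let $L$ be regular with $[\![L]\!]\subseteq T$. There is $B$ such that every $u\in[k]^*$ is the control of a matched word $w$ with the following property: every $z\in L$ with $[\![z]\!]=[\![w]\!]$ satisfies $u\sqsubseteq_B\mathrm{ctrl}(z)$.*

*Proof.* Fix an automaton for $L$ with $N$ states. A *situation* consists of a matched word $w$ and an accepting run on a factorised word $z_0z_1$ with $[\![z_0z_1]\!]=[\![w]\!]$. The vector $\pi(\mathrm{ctrl}(z_0))$ splits $w$ into maximal monochromatic factors $f_0,\dots,f_b$. The *type* of the situation records:

- the state reached after $z_0$, the number $b$ of cuts, and the colour of $f_0$;
- the set of tapes occurring in each $f_j$;
- the ordered pair of tapes at each cut.

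There are at most $2N\,2^{k(b+1)}k^{2b}$ types with $b$ cuts.

*The type determines the labels of the cuts.* Take a second situation $w',z'_0z'_1$ of the same type. Form a word $w''$ from $w$ by replacing each white factor $f_j$ with the corresponding factor $f'_j$ of $w'$. Since the tapes at the cuts agree, $w''$ is threaded.

Among the factors containing a given tape, the black ones precede the white ones. As $f_j$ and $f'_j$ contain the same tapes, it follows that $[\![w'']\!]=[\![z_0z'_1]\!]$. The word $z_0z'_1$ is accepted, so $w''$ is matched. At each cut, one link of $w''$ comes from $w$ and the other from $w'$. The two labels are therefore equal.

*Choosing the labels.* Let $B=(k+1)\ell$, with $\ell$ to be fixed. Consider the sequences of cut labels in all situations with $B+1$ or $B+2$ cuts, and let $F\subseteq[m]^\ell$ be the set of their factors of length $\ell$. By the count of types and the choice of $m$,
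$$|F|=O\bigl(\ell\,(m/2)^\ell\bigr),$$
with a constant that depends only on $k$ and $N$.

For $J\subseteq[k]$, a *$J$-gap* of $u$ is a gap with exactly one of its two letters in $J$. A *window* consists of $\ell$ consecutive members of the sequence of $J$-gaps, for some $J$. Label the gaps of $u$ independently and uniformly at random. A given window spells a word of $F$ with probability $O(\ell2^{-\ell})$, and it shares gaps with at most $2^k\ell^2$ windows.

The local lemma [6] states that finitely many events can be avoided simultaneously if each has probability at most $1/(4\Delta)$ and is mutually independent of all but at most $\Delta\ge1$ of the others. It applies once $\ell$ is large enough, independently of $u$. Fix such an $\ell$, and let $w$ be a matched word with control $u$ in which no window spells a word of $F$.

*Bounding the cuts.* Suppose that $z\in L$ has $[\![z]\!]=[\![w]\!]$ and that some prefix of $z$ makes more than $B$ cuts in $u$. By (F1), the shortest such prefix makes $B+1$ or $B+2$ cuts.

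Let $h_i$ be the last black position of $u$ carrying $i$, or 0 if there is none. Splitting $u$ after the positions $h_1,\dots,h_k$ leaves at most $k+1$ intervals. As $t$ ranges over one interval, the set $J=\{i:t\le h_i\}$ is constant, and position $t$ is black iff its letter is in $J$. So the cuts inside the interval are exactly its $J$-gaps.

At least $B+1-k>(k+1)(\ell-1)$ cuts lie inside intervals. Some interval thus contains $\ell$ consecutive cuts. They form a window that spells a word of $F$, a contradiction. ∎

*Proof of Theorem 3.1.* It remains to derive condition 2 from condition 1. Use data letters with $r$ tracks, each holding a pair of links. Let $R_j\in\mathrm{Rel}(C_j)$ be the relation of the words with control in $C_j$ whose $j$th track is matched. By condition 1, $R_1\cap\dots\cap R_r=[\![L]\!]$ for a regular $D$-controlled $L$. Lemma 5.2 applies to the projection of $L$ to each track. Let $B$ be the largest of the resulting bounds.

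Given words $u_j\in C_j$ with the same Parikh image, let $w_j$ be the matched words that the lemma provides. The tuples $[\![w_j]\!]$ have the same component lengths, so they are the tracks of a single tuple. This tuple lies in every $R_j$, and hence equals $[\![z]\!]$ for some $z\in L$. Then $v=\mathrm{ctrl}(z)\in D$ satisfies $u_j\sqsubseteq_Bv$ for all $j$. ∎

## 6. Concluding Remarks

The decidability of class containment on two tapes [5] does not extend to arbitrary arity. Theorem 3.3 also rules out any description of containment, or of its failure, by finite checkable certificates:

**Corollary 6.1.** *For $k\ge4$, neither class containment nor its complement is recursively enumerable.*

Decidability for exactly three tapes remains open. By Theorem 3.6, a procedure for that case would also decide reachability in vector addition systems. We have not treated closure under complement or projection, which are also studied in [4].

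## Appendix A. Terminating Programs

The existence of a complete word in a program without zero tests is the reachability problem for vector addition systems with states. Let $F_0(n)=n+1$, and let $F_{i+1}(n)$ be the result of applying $F_i$ to $n$ a total of $n+1$ times. We use two published results.

- The reachability problem is Ackermann-hard [3, 11].
- There is a primitive recursive $f$ such that every positive instance of size $n$ has a witnessing run of length at most $F_{f(n)}(f(n))$ [12].

**Lemma A.1.** *The existence of a complete word is Ackermann-hard for terminating programs.*

*Proof.* Given $K$ of size $n$, put $j=f(n)$. We add a step budget using the standard weak computation of $F_j$. Take fresh counters $a_0,\dots,a_j,b,b'$. The new program sets $a_j=1$ and $b=j$. It then performs any number of rounds, each of the form $\mathsf{dec}_{a_0}\mathsf{inc}_b$ or, for some $i>0$,
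$$\mathsf{dec}_{a_i}\,\mathsf{inc}_{a_{i-1}}\,(\mathsf{dec}_b\,\mathsf{inc}_{b'}\,\mathsf{inc}_{a_{i-1}})^*\,(\mathsf{dec}_{b'}\,\mathsf{inc}_b)^* .$$
Next it runs $K$ with $\mathsf{dec}_b$ before every instruction, and it finishes with $\mathsf{dec}_b^*$.

Each round lowers $(a_j,\dots,a_0)$ lexicographically, and each of the other loops depletes a counter. So no infinite execution keeps the counters non-negative. By König's lemma, the program is terminating.

By induction on $i$, performing the inner loops in full lets the program spend one unit of $a_i$ to turn $b$ into $F_i(b)$, returning $a_0,\dots,a_{i-1}$ and $b'$ to zero. It can thus enter $K$ with $b=F_j(j)$ and all other counters zero. Hence it has a complete word iff $K$ has one. ∎

## References

[1] S. Almagor, U. Boker, and O. Kupferman. What's decidable about weighted automata? In *ATVA*, 2011.

[2] S. Bose, S. N. Krishna, A. Muscholl, V. Penelle, and G. Puppis. On synthesis of resynchronizers for transducers. In *MFCS*, 2019.

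[3] W. Czerwiński and Ł. Orlikowski. Reachability in vector addition systems is Ackermann-complete. In *FOCS*, 2021.

[4] M. E. Descotte, D. Figueira, and S. Figueira. Closure properties of synchronized relations. In *STACS*, LIPIcs 126, article 22, 2019.

[5] M. E. Descotte, D. Figueira, and G. Puppis. Resynchronizing classes of word relations. In *ICALP*, LIPIcs 107, article 123, 2018.

[6] P. Erdős and L. Lovász. Problems and results on 3-chromatic hypergraphs and some related questions. In *Infinite and Finite Sets*, North-Holland, 1975.

[7] D. Figueira and L. Libkin. Synchronizing relations on words. *Theory of Computing Systems* 57, 2015.

[8] O. H. Ibarra. The unsolvability of the equivalence problem for ε-free NGSM's with unary input (output) alphabet and applications. *SIAM Journal on Computing* 7, 1978.

[9] M. Jurdziński, R. Lazić, and S. Schmitz. Fixed-dimensional energy games are in pseudo-polynomial time. In *ICALP*, 2015.

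[10] D. Kuperberg and J. Martens. Regular resynchronizability of origin transducers is undecidable. In *MFCS*, LIPIcs 170, article 51, 2020.

[11] J. Leroux. The reachability problem for Petri nets is not primitive recursive. In *FOCS*, 2021.

[12] J. Leroux and S. Schmitz. Reachability in vector addition systems is primitive-recursive in fixed dimension. In *LICS*, 2019.

[13] B. Marcus and S. Tuncel. The weight-per-symbol polytope and scaffolds of invariants associated with Markov chains. *Ergodic Theory and Dynamical Systems* 11, 1991.

[14] R. J. Parikh. On context-free languages. *Journal of the ACM* 13, 1966.

[15] R. I. Soare. *Recursively Enumerable Sets and Degrees*. Springer, 1987.
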